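\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cM}{{\mathscr M}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\cY}{{\mathscr Y}}
\newcommand{\um}{\underline m}
\newcommand{\hGamma}{\widehat\Gamma}
\newcommand{\Gex}{\Gamma^{\mathrm{ex}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\argmin}{argmin}
\newcommand{\qede}{\hfill$\lrcorner$}

\title{Multidegrees of monomial rational maps without transversality}
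\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aluffi's formula computes the multidegrees of a rational map, given by monomials in a
collection of divisors on a projective variety, as an integral over a Newton region. It
assumes a transversality condition on the divisors. For arbitrary divisors we find the
necessary and sufficient condition for the formula to hold, and the first degree in which
it fails otherwise. For nef divisors we prove that the integral bounds every multidegree
from above, and we determine the degrees in which the bound is attained. We also
characterize the monomial self-maps of projective space whose multidegrees are given by
a characteristic polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{}
Consider a $d$-dimensional variety $V\subseteq\Pbb^r$, closed in $\Pbb^r$, over an
algebraically closed field $\Bbbk$ of any characteristic. A rational map
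$\varphi:V\dashrightarrow\Pbb^N$ has {\em multidegrees\/}
\[
\gamma_\ell=h^{d-\ell}\cdot H^\ell\cdot\Gamma\quad,\qquad 0\le\ell\le d\quad,
\]
where $\Gamma$ is the closure of the graph and $h$, $H$ are the hyperplane classes of
$\Pbb^r$, $\Pbb^N$. We write $\gamma_\varphi(t)=\sum\gamma_\ell t^\ell$.

Our subject is the monomial maps of \cite{A1}. Fix nonzero sections $s_1,\dots,s_n$ of line
bundles $\cL_1,\dots,\cL_n$ on $V$, with divisors of zeros $X_1,\dots,X_n$. The components
of $\varphi$ are monomials $s^{\um_i}=\prod_j s_j^{m_{ij}}$, $i=0,\dots,N$, all of them
sections of one line bundle~$\cL$. Put
\[
\Delta=\conv(\um_0,\dots,\um_N)+\Rbb^n_{\ge0}\quad,\qquad N_\varphi=\Delta-\um_N\quad.
\]
Expand the integral
\begin{equation}\label{eq:int}
\int_{N_\varphi}\frac{n!\,X_1\cdots X_n\,t^n h^{d+1}\,da_1\cdots da_n}
{(h+(a_1X_1+\cdots+a_nX_n)t)^{n+1}}
\end{equation}
in powers of $t$, with $h$ and the $X_j$ as parameters. For $\ell\le d$, the coefficient of
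$t^\ell$ is a form of degree $d$ in these parameters. Let $\nu_\ell$ be the corresponding
intersection number on $V$.

Theorem~1.1 of \cite{A1} states that $\gamma_\ell=\nu_\ell$ for all $\ell$, under a
transversality hypothesis on the $X_j$. The most general version we know rests on \cite{A2}
and \cite{Har}. It requires {\em regular crossings\/}: at each point, the local equations
of the $X_j$ through that point form a regular sequence. The numbers $\nu_\ell$ are
defined regardless, and we ask exactly when they are the multidegrees. From now on the
$X_j$ are arbitrary. They may be nonreduced, share components, or coincide.

For a nonempty $J\subseteq\{1,\dots,n\}$, let $X_J=\bigcap_{j\in J}X_j$, let $\Delta_J$ be the
projection of $\Delta$ to $\Rbb^J$, and let $b_J$ be the largest dimension of a
{\em bounded\/} face of $\Delta_J$. Define
\begin{equation}\label{eq:c}
c=\min\{\codim X_J\ :\ X_J\ne\emptyset,\ \codim X_J\le b_J\}\quad,
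\end{equation}
where $\codim X_J=d-\dim X_J$ and $\min\emptyset=\infty$.

\begin{theorem}\label{main1}
We have $\gamma_\ell=\nu_\ell$ for $\ell<c$, and $\gamma_c<\nu_c$ if $c$ is finite. Hence
the integral \eqref{eq:int} computes $\gamma_\varphi(t)$ if and only if $\codim X_J>b_J$
for every nonempty $X_J$.
\end{theorem}

\begin{remark}
(i) The criterion depends on the divisors only through the dimensions of the sets $X_J$.
Since $b_J\le|J|-1$, it holds whenever the $X_j$ intersect properly. The number $b_J+1$ is
the analytic spread of the monomial ideal with Newton polyhedron $\Delta_J$, when this ideal
is proper (\cite{Biv}).

(ii) The result is proved for classes in the Chow group (Theorem~\ref{primary}). The same
criterion is necessary and sufficient for the formula of \cite{A2} for the Segre class of a
monomial subscheme of $V$.
\qede\end{remark}

\begin{example}\label{lines}
On $\Pbb^2$ take $(s_1,\dots,s_4)=(x,y,x+y,z)$. The only improper intersection is the point
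$X_J$, $J=\{1,2,3\}$.

For $\varphi=(s_1^2s_4:s_1s_2s_4:s_2^2s_3)$ the exponents project to $(2,0,0)$, $(1,1,0)$,
$(0,2,1)$. No positive weight takes the same value at these three points, so $b_J=1$. The
formula is therefore valid, and gives $\gamma_\varphi(t)=1+3t+t^2$.

For $\varphi=(s_1s_2:s_1s_3:s_2s_3)$ we have $b_J=2$ and $c=2$. Indeed $\gamma_2=0$, as the
image is a conic, while $\nu_2=1$. One blow-up along $X_1\cap X_2$ gives a normal crossing
divisor here. Thus the mere existence of a principalization by codimension~$2$ blow-ups
(cf.~\cite[\S2.2]{A1}) does not guarantee the formula.
\qede\end{example}

To go past degree $c$ we need a little more information. A {\em stratum\/} is an irreducible
component $W$ of $X_J^\circ=X_J\smallsetminus\bigcup_{j\notin J}X_j$, for some nonempty
$J=J(W)$. Let $F$ be a bounded face of $\Delta_J$. Given $p\in W$, choose nonzero vectors
$\eta_j$ in the fibers of $\cL_j$ at $p$ for $j\in J$, and put $\eta_j=s_j(p)$ for
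$j\notin J$. Consider the point of $\Pbb^N$ whose $i$-th coordinate is
\begin{equation}\label{eq:face}
\text{$\eta^{\um_i}$ if $\um_i$ projects into $F$, \quad and $0$ otherwise.}
\end{equation}
Let $\rho(W,F)$ be the dimension of the set of all such points, as $p$ and $\eta$ vary. We
call $(W,F)$ an {\em excess pair\/} if $\codim W\le\dim F$.

\begin{theorem}\label{main2}
If $\cL_1,\dots,\cL_n$ are nef, then $\gamma_\ell\le\nu_\ell$ for every $\ell$. The inequality
is strict if and only if $\nu_\ell>0$ and there is an excess pair $(W,F)$ with
\[
\codim W\le\ell\le\rho(W,F)\quad.
\]
\end{theorem}

The theorem covers, for instance, all maps given by isobaric monomials in homogeneous
polynomials that do not vanish identically on $V$. Without nefness, both the inequality
and the criterion can fail in degrees above~$c$ (Example~\ref{hirz}). The proof also extends
Bernstein's bound and his criterion for equality \cite{Ber} to systems of equations on $V$
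(Theorem~\ref{bern}).

\begin{example}
The formula may fail in one degree and hold in the next. On $\Pbb^2$ take
$(s_1,\dots,s_4)=(x,x,y,z)$ and $\varphi=(s_1s_3:s_2s_4:s_1s_2)$. There is one excess pair:
$W$ is dense in the line $x=0$, $F$ is the segment joining $(1,0)$ and $(0,1)$, and
$\rho(W,F)=1$. So the formula fails for $\ell=1$ only. In fact $\varphi=(y:z:x)$ has
multidegrees $1,1,1$, and the integral gives $1,2,1$.
\qede\end{example}

Finally, let $\varphi:\Pbb^{n-1}\dashrightarrow\Pbb^{n-1}$ be given by monomials in the
coordinates. Let $M$ be the matrix of exponents, with rows $\um_1,\dots,\um_n$, and let $A$ be
the exponent matrix of the induced endomorphism of the torus. Theorem~1.6 of \cite{A1} gives
$\gamma_\varphi(t)=\det(I-tA)$ when $\varphi$ is {\em well-presented.\/} This means that
condition (b) below holds and that the principal minors of $M$ have prescribed signs. Other
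characterizations are asked for in \cite{A1}. We show that (b) alone is necessary and
sufficient for the formula.

\begin{theorem}\label{main3}
The following are equivalent.
\begin{itemize}
\item[(a)] $\gamma_\varphi(t)=\det(I-tA)$.
\item[(b)] For each nonempty $J$, the polyhedron $\Delta_J$ is the convex hull of the
positive orthants placed at the projections of the rows $\um_i$, $i\in J$.
\item[(c)] There is no nonconstant $w\in\Rbb^n$ such that the entries of $w$ and of $Mw$ attain
their minima on the same set of indices.
\end{itemize}
If they fail, then $\gamma_\varphi(t)>|\det(I-tA)|$ for all rational $t>0$.
\end{theorem}

\subsection{}
We apply the theorem of \cite{A2} on the total space of $\bigoplus\cL_j$, where the
tautological divisors do have regular crossings, and then restrict to the section
$(s_1,\dots,s_n)$. Related devices appear elsewhere. Molcho and Ranganathan \cite{MR} compare
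strict and total transforms by pulling back from a universal monomial situation, and Mondal
\cite{Mon} introduces a new variable for each factor in a system of equations.

Nonnegativity of the resulting error term is an instance of Fulton-Lazarsfeld positivity
\cite{FL}. The main work is to prove {\em strict\/} positivity (Proposition~\ref{pos}). We
use Bernstein's idea of moving a solution along an arc \cite{Ber}. His deformation of the
equations is not available, since our bundles need not be generated by sections.

In a different direction, \cite{A3} treats arbitrary subschemes of projective space by
replacing $\Delta$ with a Newton-Okounkov body. Here we keep the polyhedron determined by the
given exponents.

\section{Proof of Theorem~\ref{main1}}\label{pf1}

\subsection{}
Let $\sigma=(\sigma_1,\dots,\sigma_e)$ be sections of line bundles $\cM_1,\dots,\cM_e$ on a
scheme $Y$, with common zero scheme $Z(\sigma)$. Successive intersection with the
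corresponding pseudo-divisors defines $\sigma^!:A_k Y\to A_{k-e}Z(\sigma)$. This is the
refined Gysin map for the zero section of $\bigoplus\cM_j$. It is independent of the order
of the $\sigma_j$, is additive in each $\sigma_j$ with respect to products of sections, and
commutes with proper push-forward and with restriction to open sets
(\cite[Chapters~2 and~6]{Ful}).

Suppose that $Z$ is open and closed in $Z(\sigma)$, and projective. For an $e$-cycle $\alpha$,
we write $\deg_Z(\sigma;\alpha)$ for the degree of the part of $\sigma^!\alpha$ supported on
$Z$. We omit the subscript if $Z=Z(\sigma)$.

\begin{lemma}\label{nonneg}
If the $\cM_j|_Z$ are nef and $\alpha$ is effective, then $\deg_Z(\sigma;\alpha)\ge0$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is a variety and $\alpha=[Y]$. The number is then the degree of the
intersection of the normal cone $C_ZY\subseteq\bigoplus\cM_j|_Z$ with the zero section. Take
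the closure of the cone in the fiber product of the $\Pbb^1$-bundles $\Pbb(\cM_j\oplus\cO)$
over $Z$. The zero section of $\cM_j$ is a nef divisor in $\Pbb(\cM_j\oplus\cO)$, because it
is effective and its normal bundle is nef. So our number is a product of $e$ nef divisors
on an effective $e$-cycle. It is nonnegative by Kleiman's theorem \cite{Kle}.
\end{proof}

\begin{prop}\label{pos}
Let $Y$ be a variety of dimension $e\ge 1$, let the $\sigma_j$ be nonzero, and let
$Z\ne\emptyset$ be as above, with all $\cM_j|_Z$ nef. Suppose that there are sections
$\tau_j\in H^0(Y,\cM_j)$ such that the rational functions $f_j=\tau_j/\sigma_j$ are
algebraically independent over $\Bbbk$. Then $\deg_Z(\sigma;[Y])>0$.
\end{prop}

\begin{proof}
Shrinking $Y$, we may assume $Z=Z(\sigma)$. Fix $z\in Z$ and an affine neighborhood $Y_0$ of
$z$, trivialize the $\cM_j$ on $Y_0$, and choose generators $g_i$ of the algebra $\Bbbk[Y_0]$.
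The map $f=(f_1,\dots,f_e)$ is generically finite. Hence there are dense affine open sets
$U\subseteq Y_0$ and $U'\subseteq\Abb^e$ such that the $\sigma_j$ are invertible on $U$ and $f$
makes $\Bbbk[U]$ a finite free $\Bbbk[U']$-module.

Choose a smooth curve $C$, a point $o\in C$, and a morphism $C\to Y_0$ sending $o$ to $z$ and
$C\smallsetminus\{o\}$ into $U$. We may assume that $o$ is the divisor of a function
$\epsilon$ on $C$. Let $K$ be an algebraic closure of $\Bbbk(C)$, with a valuation $v$
extending the order at $o$. Its residue field is $\Bbbk$. The curve determines a point
$u\in U(K)$, and the integers $\alpha_j=v(\sigma_j(u))$ are positive. Choose $w\ge0$ such
that all $\epsilon^wf_j(u)$ are regular on $C$, and define sections of $\cM_j$ on $Y\times C$ by
\[
\theta_j=\epsilon^w(\tau_j-f_j(u)\sigma_j)\quad.
\]
For an integer $k\ge1$, let $\cY$ be the closure of the graph of
$\big((\sigma_j^k:\theta_j)\big)_j$ in the fiber product of the $\Pbb^1$-bundles
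$\Pbb(\cM_j^{\otimes k}\oplus\cM_j)$ over $Y\times C$.

\smallskip
{\em Step 1: if $x'\in K^e$ is close enough to $f(u)$ for the valuation $v$, then $x'=f(x)$ for
some $x\in U(K)$ with $v(g_i(x)-g_i(u))>\max_j\alpha_j$ for all $i$.}

For $g\in K[U]$, the characteristic polynomial of multiplication by $g$ has coefficients in
$K[U']$. Its roots at $x'$ are the values of $g$ on $f^{-1}(x')$. Choose $g$ equal to $1$ at
$u$ and to $0$ at the other points of $f^{-1}(f(u))$. At $f(u)$, the polynomial of $g$ has the
root $1$, and the polynomial of $g\cdot(g_i-g_i(u))$ has only the root $0$. Now apply
continuity of roots. For $x'$ near $f(u)$, some $x\in f^{-1}(x')$ has $g(x)$ close to $1$, while
all the functions $g\cdot(g_i-g_i(u))$ are as small as we wish on the whole of $f^{-1}(x')$.
This $x$ is as required.

\smallskip
{\em Step 2: for $k\gg0$, $\cY$ contains the whole fiber $\Pi\cong(\Pbb^1)^e$ over $(z,o)$.}

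For $\zeta\in\Bbbk^e$, put $x'_j=f_j(u)+\zeta_j\epsilon^{(k-1)\alpha_j-w}$. If $k$ is large,
Step~1 applies to $x'$ for all $\zeta$. The resulting point $x$ specializes to $z$. As
$\sigma_j$ is a polynomial in the $g_i$, the ratio $\sigma_j(x)/\sigma_j(u)$ has residue $1$.
Therefore
\[
\frac{\theta_j(x)}{\sigma_j(x)^k}=\frac{\epsilon^w(f_j(x)-f_j(u))}{\sigma_j(x)^{k-1}}
=\zeta_j\left(\frac{\epsilon^{\alpha_j}}{\sigma_j(x)}\right)^{k-1}
\]
has residue $\kappa_j\zeta_j$, with $\kappa_j\in\Bbbk^*$ independent of $\zeta$. We have found
a $K$-point of $\cY$ specializing to the point $(\kappa_j\zeta_j)_j$ of $\Pi$. These points are
dense in $\Pi$, and $\cY$ is closed. Fix such a $k$ from now on.

\smallskip
{\em Step 3: comparison of the fibers of $\cY\to C$.}

On $\cY$, the sections $\sigma_j^k$ and $\theta_j$ cut out a Cartier divisor $D_j$. Dividing by
its equation, we obtain sections without common zeros
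\[
\text{$\sigma_j'$ of $\cM_j':=\cM_j^{\otimes k}(-D_j)$}\qquad\text{and}\qquad
\text{$\theta_j'$ of $\cM_j(-D_j)$.}
\]
For $y\in C$, let $Z_y$ be the preimage of $Z$ in the fiber $\cY_y$. It is projective, and we
claim that $\cM_j'$ is nef on it. On an irreducible curve in $Z_y$, one of $\sigma'_j$,
$\theta'_j$ is not identically zero. In the first case $\cM'_j$ has nonnegative degree. In
the second case $\cM_j(-D_j)$ does, and so does
$\cM'_j=\cM_j(-D_j)\otimes\cM_j^{\otimes(k-1)}$. This proves the claim.

The scheme $Z(\sigma')$ is closed in the preimage of $Z\times C$, so it is proper over $C$.
By conservation of number (\cite[\S10.2]{Ful}), applied to the $1$-cycle $\sigma'^![\cY]$, the
integer $\deg(\sigma';[\cY_y])$ does not depend on $y$. The fiber $\cY_o$ has $\Pi$ as a
component. On $\Pi$, the section $\sigma'_j$ is a homogeneous coordinate on the $j$-th factor,
so $\deg(\sigma';[\Pi])=1$. By Lemma~\ref{nonneg}, the other components contribute
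nonnegatively. Thus
\begin{equation}\label{eq:one}
\deg(\sigma';[\cY_y])\ge1\qquad\text{for all $y\in C$.}
\end{equation}

The map $\cY\to Y\times C$ is an isomorphism over $U\times C$, and the rest of $\cY$ has
dimension at most $e$. So for general $y$, the cycle $[\cY_y]$ is that of a variety $Y'$ which
is proper and birational over $Y$ and is contained in no $D_j$. Replace $\sigma_j^k$ by
$\sigma_j'$ one index at a time. By additivity and the projection formula,
\[
k^e\deg(\sigma;[Y])-\deg(\sigma';[Y'])
=\sum_{j=1}^e\deg(\sigma_1',\dots,\sigma'_{j-1},\sigma_{j+1}^k,\dots,\sigma_e^k;\,D_j\cdot[Y'])\quad.
\]
In each term on the right the cycle is effective, and the common zeros of the sections on its
support lie in $Z_y$. There all the bundles involved are nef. By Lemma~\ref{nonneg} and
\eqref{eq:one}, $k^e\deg(\sigma;[Y])\ge1$.
\end{proof}

\subsection{}\label{univ}
We return to $V$. Until the end of this section we allow monomials $s^{\um_i}$ that are
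sections of different bundles $\cL^{\um_i}=\bigotimes_j\cL_j^{\otimes m_{ij}}$. They define a
subscheme $S\subsetneq V$. The definitions of $\Delta$, $c$, strata and excess pairs are
unchanged. We speak of the {\em isobaric case\/} when all $\cL^{\um_i}$ are identified with
$\cL$, so that $\varphi$ is defined. Write
\[
\omega=\frac{n!\,X_1\cdots X_n\,da_1\cdots da_n}{(1+a_1X_1+\cdots+a_nX_n)^{n+1}}\quad,
\qquad \Delta^c=\Rbb^n_{\ge0}\smallsetminus\Delta\quad.
\]
The integral of $\omega$ over $\Rbb^n_{\ge0}$ is $1$. The integral over $\Delta^c$ expands as a
power series in the $X_j$, and the divisors occurring in any one of its terms have
intersection contained in $S$. Reading the terms as localized products gives a class in
$A_*S$. Theorem~1.1 of \cite{A2} states that on any variety, complete or not,
\begin{equation}\label{eq:aluffi}
s(S,V)=\int_{\Delta^c}\omega\qquad\text{if the $X_j$ meet with regular crossings.}
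\end{equation}

Let $q:E\to V$ be the total space of $\bigoplus\cL_j$, and let $y_j$ be the tautological
section of $q^*\cL_j$. The monomials $y^{\um_i}$ define a subscheme $\cS\subseteq E$. Let
$\beta:B\to E$ be the blow-up along $\cS$, with exceptional divisor $D$. It is a variety of
dimension $d+n$. Let $\pi:\Omega\to V$ be the bundle of lines in $\bigoplus_i\cL^{\um_i}$. Then
$B$ is the closure in $E\times_V\Omega$ of the graph of $(y^{\um_0}:\dots:y^{\um_N})$, and
$\cO(-D)$ is the pull-back of $\cO_\Omega(1)$. In the isobaric case $\Omega=V\times\Pbb^N$ and
$H=c_1(\cL)-D$.

The sections
\[
\xi=(y_1-s_1,\dots,y_n-s_n)
\]
cut out a regularly embedded copy of $V$ in $E$. Their zero scheme in $B$ is a closed subscheme
$\hGamma$ of $\Omega$. Over $V^\circ=V\smallsetminus\bigcup X_j$ it is the graph $\Gamma^\circ$ of
the monomials $s^{\um_i}$. The closure $\Gamma$ of $\Gamma^\circ$ is the blow-up of $V$ along $S$.

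\begin{lemma}\label{virt}
For arbitrary divisors $X_j$,
\[
\int_{\Delta^c}\omega=\pi_*\left(\frac D{1+D}\cap\xi^![B]\right)\quad\text{in $A_*S$.}
\]
In the isobaric case, $\int_{N_\varphi}\omega=\pi_*\big((1-H)^{-1}\cap\xi^![B]\big)$ in $A_*V$,
and $\nu_\ell=h^{d-\ell}\cdot H^\ell\cdot\xi^![B]$.
\end{lemma}

\begin{proof}
The divisors $y_j=0$ meet with regular crossings in $E$. So \eqref{eq:aluffi} computes
$s(\cS,E)=\beta_*\big((1+D)^{-1}\cap[D]\big)$. Apply $\xi^!$. It commutes with $\beta_*$ and with
intersection by pseudo-divisors, and it takes a localized product of the divisors $y_j=0$ to
the same product of the $X_j$. This gives the first formula.

Subtracting from $[V]=\pi_*\xi^![B]$, we get
$\pi_*((1+D)^{-1}\cap\xi^![B])=\int_\Delta\omega$. Multiply the component of codimension $i$ by
$u^{-i-1}$, where $u=1-c_1(\cL)$. By homogeneity,
\[
\pi_*\big((u+D)^{-1}\cap\xi^![B]\big)
=\int_\Delta\frac{n!\,X_1\cdots X_n\,da_1\cdots da_n}{(u+a_1X_1+\cdots+a_nX_n)^{n+1}}\quad.
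\]
Now $u+D=1-H$ and $c_1(\cL)=\sum_j m_{Nj}X_j$, so the right-hand side is
$\int_{N_\varphi}\omega$. Finally, the coefficient of $t^\ell$ in \eqref{eq:int} is $h^{d-\ell}$
times the component of $\int_{N_\varphi}\omega$ of codimension~$\ell$.
\end{proof}

\subsection{}
We next describe $\hGamma$. Formula \eqref{eq:face} defines points of $\Omega$ also in the
nonisobaric case. Let $\Gamma_{W,F}\subseteq\Omega$ be the set of these points. It is the image
of a torus bundle over $W$, so it is constructible and irreducible.

\begin{lemma}\label{fibers}
The set $\hGamma\smallsetminus\Gamma^\circ$ is the union of the $\Gamma_{W,F}$, over all strata $W$
and all bounded faces $F$ of $\Delta_{J(W)}$. The fibers of $\Gamma_{W,F}\to W$ have dimension
$\dim F$. Moreover, $b_J\le b_{J'}$ if $J\subseteq J'$.
\end{lemma}

\begin{proof}
Over an open set $U\subseteq V$ trivializing the $\cL_j$, we have $B|_U=U\times B_0$. Here
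$B_0\subseteq\Abb^n\times\Pbb^N$ is the closure of the graph of the monomials on $(\Bbbk^*)^n$.
The points of $B_0$ are the limits of the arcs
\[
y_j=\eta_j\epsilon^{w_j}+\text{higher order terms}\quad,\qquad
\eta\in(\Bbbk^*)^n\quad,\quad w\in\Zbb^n_{\ge0}\quad.
\]
Let $a\in\Abb^n$ have $a_j=0$ exactly for $j\in J$. The limit lies over $a$ if and only if $w$
has support $J$ and $\eta_j=a_j$ for $j\notin J$. Its $i$-th coordinate in $\Pbb^N$ is
$\eta^{\um_i}$ if $w\cdot\um_i$ is minimal, and $0$ otherwise. The faces of $\Delta_J$ on which
positive integer weights are minimized are precisely the bounded faces. Taking $a=s(p)$ gives
the first assertion.

For a fixed face $F$, the limits over $a$ form an orbit of $(\Bbbk^*)^J$. The weights of the
action are the projections of the $\um_i$ that lie in $F$, and $F$ is their convex hull. So
the orbit has dimension $\dim F$. In particular, the fiber of $B_0\to\Abb^n$ over $a$ has
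dimension $b_J$. The last assertion follows by upper semicontinuity of fiber dimension.
\end{proof}

Thus $\dim\Gamma_{W,F}\ge d$ exactly when $(W,F)$ is an excess pair. Let $\Gex$ be the union of
the closures of these sets. It does not meet $\Gamma^\circ$, so $\dim(\Gamma\cap\Gex)<d$. Every
component of $\hGamma$ has dimension at least $d$, since $\hGamma$ is defined by $n$ equations
in $B$. Also, $\beta$ is an isomorphism near $\Gamma^\circ$. It follows that
\begin{equation}\label{eq:R}
\hGamma=\Gamma\cup\Gex\quad,\qquad \xi^![B]=[\Gamma]+R\quad\text{with $R\in A_d\Gex$.}
\end{equation}

Let $\Sigma=\pi(\Gex)$, the union of the closures of the strata with $\codim W\le b_{J(W)}$.
The fibers of $\beta$ over such a stratum have positive dimension, so $\Sigma\subseteq S$.

\begin{lemma}\label{codim}
The set $\Sigma$ has codimension $c$; it is empty if $c=\infty$.
\end{lemma}

\begin{proof}
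If $\codim W\le b_{J(W)}$, then $\codim X_{J(W)}\le\codim W\le b_{J(W)}$, and hence
$c\le\codim W$. Conversely, suppose $c=\codim X_J\le b_J$. A component of $X_J$ of codimension
$c$ is the closure of a stratum $W$ with $J(W)\supseteq J$. By Lemma~\ref{fibers},
$b_{J(W)}\ge b_J\ge c$, so $W\subseteq\Sigma$.
\end{proof}

\subsection{}
We can now compare the integrals with the classes they are meant to compute. In the isobaric
case, let $G=\pi_*((1-H)^{-1}\cap[\Gamma])$ be the {\em multidegree class\/} of \cite{A1}. Its
component of codimension $\ell$ has degree $\gamma_\ell$.

\begin{theorem}\label{primary}
If $c=\infty$, then $s(S,V)=\int_{\Delta^c}\omega$ in $A_*S$, and $G=\int_{N_\varphi}\omega$ in
the isobaric case. If $c<\infty$, there are {\em positive\/} integers $\delta_W$, one for each
stratum with $\codim W=c\le b_{J(W)}$, such that
\[
s(S,V)-\int_{\Delta^c}\omega=\sum_W\delta_W[\overline W]+\cdots\quad,\qquad
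\int_{N_\varphi}\omega-G=\sum_W\delta_W[\overline W]+\cdots\quad.
\]
The second formula refers to the isobaric case, and the dots stand for classes of codimension
greater than $c$ in $V$, supported on $\Sigma$.
\end{theorem}

\begin{proof}
We have $s(S,V)=\pi_*(\frac D{1+D}\cap[\Gamma])$. By Lemma~\ref{virt} and \eqref{eq:R}, the two
differences are
\[
\sum_{\ell\ge1}\pi_*\big((-D)^\ell\cap R\big)\qquad\text{and}\qquad
\sum_{\ell\ge0}\pi_*\big((c_1(\cL)-D)^\ell\cap R\big)\quad.
\]
The $\ell$-th terms come from $A_{d-\ell}\Sigma$, which vanishes for $\ell<c$ by
Lemma~\ref{codim}. This settles the case $c=\infty$. If $c<\infty$, both sums begin with
\[
\pi_*\big((-D)^c\cap R\big)=\sum_W\delta_W[\overline W]\in A_{d-c}\Sigma\quad,
\]
for certain integers $\delta_W$. It remains to prove that they are positive.

Fix $W$. Choose an affine open set $U\subseteq V$ trivializing the $\cL_j$, such that
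$\emptyset\ne U\cap\Sigma\subseteq W$. Then $\Omega|_U=U\times\Pbb^N$, and over $U$ the class $-D$
is the hyperplane class of $\Pbb^N$. Let $\lambda$ consist of $c$ general linear forms
$\lambda_1,\dots,\lambda_c$ on $\Pbb^N$ and $d-c$ general linear forms on $\Pbb^r$. The latter
cut $\overline W$ in a nonempty finite set $T$, contained in $U$. Let $Z$ be the zero set of
$\lambda$ in $\Gex|_U$.

The set $Z$ lies over $T$, so it is projective. It is nonempty, because the fibers of $\Gex$
over $W$ are closed subsets of $\Pbb^N$ of dimension at least $c$. It is disjoint from $\Gamma$,
because $\dim(\Gamma\cap\Gex)<d$. Therefore $Z$ is open and closed in the zero scheme of the
$d+n$ sections $(\xi,\lambda)$ on $B|_U$. By \eqref{eq:R} and the projection formula,
\[
\deg_Z(\xi,\lambda;[B|_U])=\deg_Z(\lambda;R|_U)=\delta_W\deg\overline W\quad.
\]

We check the hypotheses of Proposition~\ref{pos} for $Y=B|_U$. Since $Z$ lies over a finite
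subset of $V$, the bundles pulled back from $V$ are numerically trivial on $Z$, and
$\cO_{\Pbb^N}(1)$ is nef. The image of $Y$ in $\Pbb^N$ has dimension at least $c$. So for a
further general linear form $\lambda_0$, the functions
$\lambda_0/\lambda_1,\dots,\lambda_0/\lambda_c$ are algebraically independent on $Y$. The affine
variety $q^{-1}(U)$ is birational to $Y$. We may therefore complete these functions to a
transcendence basis by adding $d+n-c$ functions regular on $Y$. Take $\tau=\lambda_0$ for each
of $\lambda_1,\dots,\lambda_c$. For each of the other $d+n-c$ sections $\sigma$, take $\tau$ to
be $\sigma$ times one of the added functions. The proposition applies, and $\delta_W>0$.
\end{proof}

Theorem~\ref{main1} follows on taking degrees, since a nonzero effective cycle on $V$ has
positive degree. We also obtain the weakest hypothesis on the divisors alone under which
\eqref{eq:aluffi} holds on a projective variety.

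\begin{corol}
The formula $s(S,V)=\int_{\Delta^c}\omega$ holds for every choice of monomials in
$s_1,\dots,s_n$ if and only if each nonempty $X_J$ has codimension $|J|$.
\end{corol}

\begin{proof}
We always have $\codim X_J\le|J|$ and $b_J\le|J|-1$. For the monomials $s_j$, $j\in J$, the
second inequality is an equality. Apply Theorem~\ref{primary}.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{pf2}

\subsection{}
We are in the isobaric case, so $\Gex\subseteq\Pbb^r\times\Pbb^N$. Fix $\ell$, and let $\lambda$
consist of $d-\ell$ general linear forms on $\Pbb^r$ and $\ell$ general linear forms on
$\Pbb^N$. Let $\Lambda\subseteq\Pbb^r\times\Pbb^N$ be their zero set, and put $Z=\Gex\cap\Lambda$.

\begin{lemma}\label{meets}
The set $Z$ is nonempty if and only if there is an excess pair $(W,F)$ with
$\codim W\le\ell\le\rho(W,F)$.
\end{lemma}

\begin{proof}
Let $Z'$ be the closure of $\Gamma_{W,F}$ for an excess pair. Its two projections have
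dimensions $d_1=d-\codim W$ and $d_2=\rho(W,F)$, and $d\le\dim Z'\le d_1+d_2$. If $d_1<d-\ell$
or $d_2<\ell$, then $\Lambda$ misses $Z'$.

Otherwise we can write $\dim Z'=a+b$ with $d-\ell\le a\le d_1$ and $\ell\le b\le d_2$. By
\cite[Theorem~A]{CCLMZ}, for irreducible $Z'$ of dimension $a+b$, the number
$h^a\cdot H^b\cdot Z'$ is positive exactly when $a\le d_1$ and $b\le d_2$. So $Z'$ meets every
product of linear subspaces of codimensions $a$ and $b$. In particular it meets $\Lambda$.
\end{proof}

\subsection{}\label{nefproof}
As $\Lambda$ is general, $\Gamma\cap\Lambda$ is a finite subset of $\Gamma^\circ$. The zero set of
$(\xi,\lambda)$ in $B$ is thus the disjoint union of $\Gamma\cap\Lambda$ and $Z$. By
Lemma~\ref{virt} and \eqref{eq:R},
\[
\nu_\ell-\gamma_\ell=\deg_Z(\xi,\lambda;[B])\quad.
\]
Assume that the $\cL_j$ are nef. Lemma~\ref{nonneg} gives $\gamma_\ell\le\nu_\ell$. If the
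inequality is strict, then $\nu_\ell>0$ and $Z\ne\emptyset$.

Conversely, suppose that $\nu_\ell>0$ and $Z\ne\emptyset$. If $\gamma_\ell=0$, the inequality is
strict. If $\gamma_\ell>0$, choose $x\in\Gamma\cap\Lambda$. For each section $\sigma$ in the list
$(\xi,\lambda)$, choose a section $\tau$ of the same bundle that does not vanish at $x$. For
$\sigma=y_j-s_j$ we can take $\tau=s_j$, because $x$ lies over $V^\circ$. For a linear form we
can take another linear form. The $d+n$ functions $\sigma/\tau$ are regular near $x$ and have
$x$ as an isolated common zero. So they define a generically finite map
$B\dashrightarrow\Abb^{d+n}$, and are algebraically independent. Proposition~\ref{pos} gives
$\nu_\ell>\gamma_\ell$. Together with Lemma~\ref{meets}, this proves Theorem~\ref{main2}.

\begin{example}\label{hirz}
Let $V$ be the Hirzebruch surface with a section $C$ of self-intersection $-a$, $a\ge1$, and
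fiber $f$. Let $X_j=C+Q_j$, $j=1,2,3$, where the $Q_j$ are general members of the very ample
system $|C+(a+1)f|$. For $\varphi=(s_1:s_2:s_3)$,
\[
\gamma_2=Q_j^2=a+2\quad,\qquad\nu_2=X_j^2=4\quad.
\]
The curve $C$ and the bounded triangle of $\Delta$ form an excess pair, with $\codim C=1$ and
$\rho=2$. Since $X_j\cdot C=1-a$, the $X_j$ are nef only for $a=1$, and then $\gamma_2<\nu_2$ as
predicted. For $a=2$ we have $\gamma_2=\nu_2>0$ in spite of the excess pair. For $a\ge3$ we have
$\gamma_2>\nu_2$. So neither assertion of Theorem~\ref{main2} survives without nefness.
\qede\end{example}

\subsection{}
The argument of \S\ref{nefproof} also applies to equations with different supports and
arbitrary coefficients. For $i=1,\dots,d$, let $A_i\subseteq\Zbb^n_{\ge0}$ be a nonempty finite
set such that the monomials $s^{\um}$, $\um\in A_i$, are sections of one line bundle. Consider
the system
\begin{equation}\label{eq:sys}
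\sum_{\um\in A_i}c_{i,\um}\,s^{\um}=0\quad,\qquad i=1,\dots,d\quad.
\end{equation}
Each nonzero $w\in\Zbb^n_{\ge0}$, with support $J$, determines a {\em face system.\/} Its
unknowns are $p\in X_J^\circ$ and $\eta$ as in \eqref{eq:face}, and its equations are
$\sum c_{i,\um}\eta^{\um}=0$, the sum being over the $\um\in A_i$ that minimize $w\cdot\um$.

For positive integers $t_i$, the sumset $t_1A_1+\cdots+t_dA_d$ defines a monomial map. We will see
that the number $\nu_d$ for this map is a polynomial in the $t_i$. Let $d!\,\nu$ be its
coefficient of $t_1\cdots t_d$.

\begin{theorem}\label{bern}
If the $\cL_j$ are nef, then \eqref{eq:sys} has at most $\nu$ isolated solutions in $V^\circ$,
counted with intersection multiplicities. When $\nu>0$, the bound is attained if and only if
all solutions in $V^\circ$ are isolated and no face system has a solution.
\end{theorem}

\begin{proof}
Let $B\subseteq E\times\prod_i\Pbb^{|A_i|-1}$ be the closure of the joint graph of the monomials
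$y^{\um}$, $\um\in A_i$, and let $H_i$ be the hyperplane classes. By the Segre-Veronese
embeddings, $B$ is the blow-up of \S\ref{univ} for each of the sumsets, with $H=\sum t_iH_i$.
Lemma~\ref{virt} shows that $\nu_d$ is a polynomial and that $\nu=H_1\cdots H_d\cdot\xi^![B]$.

The equations \eqref{eq:sys} define linear forms $\lambda_i$ on the projective factors. The zero
set of $(\xi,\lambda)$ in $B$ consists of the isolated solutions in $V^\circ$ and a disjoint
projective set $Z$. The description by arcs in the proof of Lemma~\ref{fibers} shows that $Z$
has a point over $V\smallsetminus V^\circ$ if and only if some face system has a solution. Its
points over $V^\circ$ are the nonisolated solutions.

The number of isolated solutions is $\nu-\deg_Z(\xi,\lambda;[B])$. It is at most $\nu$ by
Lemma~\ref{nonneg}, and equals $\nu$ if $Z=\emptyset$. Suppose $\nu>0$ and $Z\ne\emptyset$. If there
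is no isolated solution, the bound is not attained. If there is one, we use it as the point $x$
in \S\ref{nefproof}, and Proposition~\ref{pos} shows again that the bound is not attained.
\end{proof}

For the coordinate hyperplanes of $\Pbb^d$ this is Bernstein's result \cite{Ber}. Estimates
and nondegeneracy criteria on the product of a torus and a curve are given in \cite{PS} and
\cite{Mon}.

\section{Well-presented rational maps}\label{pf3}

\subsection{}
We turn to Theorem~\ref{main3}. For $w\in\Rbb^n$, let $\argmin w$ be the set of indices at which
$w$ is smallest. The rows of $M$ have equal sums, so adding a constant to $w$ changes neither
$\argmin w$ nor $\argmin Mw$.

\begin{lemma}
Conditions {\rm(b)} and {\rm(c)} of Theorem~\ref{main3} are equivalent.
\end{lemma}

\begin{proof}
Compare the minima of positive weights on the two polyhedra in (b). The condition says that for
every nonzero $w\ge0$, the minimum of $Mw$ is attained at some index in the support of $w$.
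This is automatic if the support is $\{1,\dots,n\}$. Thus (b) fails if and only if
\begin{equation}\label{eq:incl}
\argmin Mw\subseteq\argmin w\qquad\text{for some nonconstant $w$.}
\end{equation}
In particular (b) implies (c).

Conversely, choose $w$ as in \eqref{eq:incl}, with $\argmin w$ as small as possible. Suppose that
$j$ lies in $\argmin w$ but not in $\argmin Mw$. Increasing $w_j$ slightly removes $j$ from
$\argmin w$, and adds nothing to $\argmin Mw$. This contradicts the choice of $w$. So the two
sets are equal, and (c) fails.
\end{proof}

\subsection{}
Let $t=a/b$, where $a,b$ are positive integers and $\det(I-tA)\ne0$. Raising each coordinate to
a power defines a finite morphism
\[
\psi:\Gamma\to\Pbb^{n-1}\times\Pbb^{n-1}\quad,\qquad(x,x')\mapsto(x^b,x'^a)\quad.
\]
The pull-back of the class of the diagonal has degree
\[
\sum_\ell(bh)^{n-1-\ell}\cdot(aH)^\ell\cdot\Gamma=b^{n-1}\gamma_\varphi(t)\quad.
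\]
Within $\Gamma^\circ$, the preimage of the diagonal is the kernel of the endomorphism of the torus
with matrix $bI-aA$. It is finite, and contributes its length $b^{n-1}|\det(I-tA)|$.

Let $Z$ be the rest of the preimage. The normal bundle of the diagonal pulls back to
$\psi^*T\Pbb^{n-1}$ on $Z$. This bundle is ample and globally generated, since $\psi$ is finite.
For such a normal bundle every distinguished variety contributes positively to the
intersection number (\cite[Theorem~12.2]{Ful}). Therefore
\begin{equation}\label{eq:lef}
\gamma_\varphi(t)\ge|\det(I-tA)|\quad,\qquad\text{with equality if and only if $Z=\emptyset$.}
\end{equation}

A point $(x,x')$ of $\Gamma\smallsetminus\Gamma^\circ$ is the limit of an arc in the torus whose
vector of orders $w\in\Zbb^n$ is nonconstant. The nonzero coordinates of $x$ are indexed by
$\argmin w$, and those of $x'$ by $\argmin Mw$. If (c) holds, these sets differ, so $Z$ is empty.
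Then \eqref{eq:lef} is an equality for all small rational $t>0$. For such $t$ the determinant is
positive, and (a) follows.

If (c) fails, it fails for an integer vector $w$, because it is expressed by rational linear
equations and inequalities. Consider the limit $(x,x')$ of the arc
$(\epsilon^{w_1}:\dots:\epsilon^{w_n})$. Both $x$ and $x'$ have coordinates $1$ on $\argmin w$ and $0$
elsewhere. Hence $(x,x')\in Z$, and \eqref{eq:lef} is strict. It is also strict when
$\det(I-tA)=0$, since $\gamma_\varphi(t)\ge\gamma_0=1$. In particular (a) fails. This completes the
proof of Theorem~\ref{main3}.

\end{document}
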